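\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\p}{\mathcal P}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}

\begin{document}

\title{On generating series of operads with finite Gr\"obner bases:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khoroshkin and Piontkovski proved that a shuffle regular operad with a finite
Gr\"obner basis has a differential algebraic exponential generating series.
We give a short elementary proof. Counting forests in place of trees, we obtain
one quadratic system which is linear in the derivatives, and Cramer's rule
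finishes the argument. The same decomposition of forests gives their theorems on
algebraic and rational generating series. A variant of the argument proves their
conjecture on PBW operads with binary generators.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

A finite Gr\"obner basis turns the computation of the dimensions of an operad
into the enumeration of trees which avoid finitely many patterns. Khoroshkin and
Piontkovski~\cite{KP} determined what kind of generating series this enumeration
produces. We reprove their main results from one observation: a forest splits
into two smaller forests, and the smallest leaf label always goes to the first of
them.

\subsection{Main results}

All operads below are nonzero and finitely generated, with no nullary operations.
Their components are finite-dimensional, so that the series
$$
E_\p(z)=\sum_{n\ge1}\dim\p(n)\,\frac{z^n}{n!},
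\qquad
G_\p(z)=\sum_{n\ge1}\dim\p(n)\,z^n
$$
are defined. Generators may have any positive arity, including one.
The next three statements are Theorems~0.1.3--0.1.5 of~\cite{KP}.
The second is the principal one.

\begin{theorem}[Subsection~\ref{ss:alg}]\label{th:alg}
If a non-symmetric operad $\p$ has a finite Gr\"obner basis, then $G_\p$ is
algebraic over $\QQ(z)$.
\end{theorem}

A symmetric operad with a given Gr\"obner basis is \emph{shuffle regular} if the
set of leading monomials of the basis contains, along with any shuffle monomial,
all shuffle monomials on the same planar tree.

\begin{theorem}[Subsection~\ref{ss:main}]\label{th:main}
If a shuffle regular symmetric operad $\p$ has a finite Gr\"obner basis, then
$E_\p$ is differential algebraic. More precisely,
$\theta(E_\p,E_\p',\dots,E_\p^{(N)})=0$ for a nonzero polynomial $\theta$ over
$\QQ$, where $N$ is the number of stumps (Definition~\ref{def:stump}).
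\end{theorem}

We state the third theorem under the weaker growth assumptions
of~\cite[\S\S2.4, 3.4]{KP}. They cover polynomial growth in case~(i) and
exponential growth in case~(ii).

\begin{theorem}[Subsections~\ref{ss:subexp} and~\ref{ss:subfact}]\label{th:rat}
Let $\p$ have a finite Gr\"obner basis. The series $G_\p$ is rational in each of
the following cases:
\begin{itemize}
\item[(i)] $\p$ is non-symmetric and, for every $\varepsilon>0$,
$\dim\p(n)\le(1+\varepsilon)^n$ for all large $n$;
\item[(ii)] $\p$ is shuffle regular and, for every $\varepsilon>0$,
$\dim\p(n)\le n^{\varepsilon n}$ for all large $n$.
\end{itemize}
\end{theorem}

The proof of Theorem~\ref{th:main} in~\cite{KP} starts with a system of iterated
integrals and converts it into an implicit differential system by adding
auxiliary unknowns. It then combines uniqueness of the solution with the
approximation theorem of Denef and Lipshitz~\cite{DL}. We know of no other proof
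in the literature; the survey~\cite{Pi} refers to this one. Here we read the
equations
$$
y_a'=e_a+\sum_{b,c}m_{abc}\,y_b'\,y_c
$$
directly from the forests and solve them for the derivatives. Neither iterated
integrals nor an approximation theorem is needed, and the order of the final
equation is bounded explicitly. The same coefficients $e_a$, $m_{abc}$ serve for
the other two theorems. There we dispense with the elimination theory, the
asymptotics of algebraic functions and the Gelfand--Kirillov dimension used
in~\cite{KP}.

Several ingredients are borrowed. Stumps, the binomial
coefficient in Lemma~\ref{lem:weight} and the dependence graph come
from~\cite{KP}, and our forests play the role of the auxiliary unknowns of that
paper. Splitting off the first tree is the usual binary encoding of planar
forests. The rule for the smallest label is Greene's boxed
product~\cite[II.6.3]{FS}. The transcendence degree argument for explicit
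differential systems is classical; for such systems in tree enumeration, see
Bergeron and Reutenauer~\cite{BR} and Ait El Manssour, Cheval, Shirmohammadi and
Worrell~\cite{ACSW}. In the non-symmetric case, other systems of equations are
due to Rowland~\cite{Ro} (for binary trees) and Giraudo~\cite{Gi}.

\subsection{Outline of the paper}

Section~\ref{s:trees} describes the splitting of forests.
Section~\ref{s:nonsym} applies it to non-symmetric operads and
Section~\ref{s:sym} to symmetric ones. The whole proof of Theorem~\ref{th:main}
consists of Section~\ref{s:trees} and Subsections~\ref{ss:weight}
and~\ref{ss:main}. Section~\ref{s:rem} treats additional gradings and proves
Conjecture~4.2.1 of~\cite{KP}. No result of~\cite{KP} is used in the proofs.

\section{Trees and forests}\label{s:trees}

\subsection{Monomial bases}

Let $\Upsilon$ be the finite set of generators, and let $r\ge2$ be an upper bound
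for their arities. A \emph{tree} is a planar rooted tree in which each vertex
with $k$ inputs is marked by a generator of arity $k$. Leaves are external edges,
not vertices; the trivial tree has one leaf and no vertices. A \emph{forest} is a
sequence of at least one and at most $r-1$ trees. We regard a tree as a forest,
and write $|F|$ for the number of leaves of $F$. An \emph{occurrence} of a tree
$\varphi$ in $F$ is a connected set of vertices which, with the adjacent edges,
forms a copy of $\varphi$.

A \emph{shuffle labelling} of $F$ is a numbering of its leaves by $1,\dots,|F|$
such that the least labels of the subtrees entering each vertex increase from
left to right, and so do the least labels of the trees of $F$. Let $\ell(F)$ be
the number of shuffle labellings. Numbering from left to right shows that
$\ell(F)\ge1$.

In the non-symmetric case, monomials are trees, and the divisors of a monomial
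are the trees occurring in it. In the symmetric case, monomials are trees with a
shuffle labelling (\emph{shuffle monomials}). An occurrence in a shuffle monomial
inherits a shuffle labelling: give each of its inputs the least label of the
subtree attached there, and renumber preserving the order. The shuffle monomials
so obtained are the divisors. From the theory of operads we need only the
defining property of a Gr\"obner basis~\cite{DK}: \emph{the monomials divisible
by none of its leading monomials form a linear basis of the operad.}

Let $\Phi$ be the finite set of trees underlying the leading monomials. Call a
forest \emph{normal} if no element of $\Phi$ occurs in it. In the shuffle regular
case, every shuffle labelling of an element of $\Phi$ is a leading monomial, so a
shuffle monomial belongs to the linear basis exactly when its tree is normal.
Thus
\begin{equation}\label{eq:dim}
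\dim\p(n)=\sum_T 1\quad\text{(non-symmetric case)},\qquad
\dim\p(n)=\sum_T\ell(T)\quad\text{(shuffle regular case)},
\end{equation}
where $T$ runs over the normal trees with $n$ leaves.

\subsection{Splitting a forest}

The \emph{depth} of a vertex is its distance from the root vertex of its tree.
Let $d$ be the largest depth of a vertex in an element of $\Phi$, with $d=0$ if
$\Phi$ is empty.

\begin{definition}\label{def:stump}
The \emph{stump} of a forest is obtained by replacing each subtree rooted at
depth $d$ with a leaf. Let $S$ be the finite set of stumps of normal forests, and
put $N=\#S$. For $a\in S$, let $\N_a$ be the set of normal forests with stump
$a$. Note that $a\in\N_a$.
\end{definition}

A \emph{head} is either the symbol $\varnothing$ or a normal tree which consists
of a chain of unary vertices (possibly none) starting at the root, followed by
one non-unary vertex. The normal chains of unary vertices form a basis of
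$\p(1)$, so there are finitely many heads.

For a tree $L$ and a forest $R=(T_2,\dots,T_k)$, let $\varnothing(L,R)$ be the
forest $(L,T_2,\dots,T_k)$, provided $k\le r-1$. For a head $h\neq\varnothing$
with $k$ leaves, let $h(L,R)$ be the tree obtained by grafting $L,T_2,\dots,T_k$
onto these leaves. In all other cases $h(L,R)$ is undefined.

Every normal forest $F$ with $|F|\ge2$ has a unique presentation $F=h(L,R)$.
Indeed, $h=\varnothing$ if $F$ has several trees, and otherwise $h$ is the part
of $F$ from the root to the first non-unary vertex. The forests $L$ and $R$ are
normal, and $|F|=|L|+|R|$.

\begin{lemma}\label{lem:split}
Let $h$ be a head, $L\in\N_b$ and $R\in\N_c$. Then $h(L,R)$ is defined and normal
if and only if $h(b,c)$ is, and in this case the two have the same stump.
\end{lemma}

\begin{proof}
A forest and its stump have the same number of trees, so both expressions are
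defined or neither is. Since $L$ and $R$ are normal, an occurrence of an element
of $\Phi$ in $h(L,R)$ has its root vertex in $h$. Its other vertices are within
distance $d$ of that one, so those lying in $L$ or $R$ have depth less than $d$
there. Hence $h(L,R)$ and $h(b,c)$ contain the same occurrences of elements of
$\Phi$. Finally, a vertex of depth at least $d$ in $L$ or $R$ has depth at least
$d$ in $h(L,R)$, so the stumps agree.
\end{proof}

Let $e_a$ be the number of trees with one leaf in $\N_a$. Let $m_{abc}$ be the
number of heads $h$ such that $h(b,c)$ is defined and belongs to $\N_a$.
By Lemma~\ref{lem:split}, the map $h(L,R)\mapsto(L,R)$ gives a bijection
\begin{equation}\label{eq:split}
\N_a\;\cong\;\{e_a\text{ trees with one leaf}\}\;\sqcup
\bigsqcup_{b,c\in S}\bigl(m_{abc}\text{ copies of }\N_b\times\N_c\bigr).
\end{equation}

\section{Nonsymmetric operads}\label{s:nonsym}

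\subsection{The algebraic equation}\label{ss:alg}

Put $x_a=\sum_{F\in\N_a}z^{|F|}$. By~\eqref{eq:dim}, $G_\p$ is the sum of the
$x_a$ over the stumps $a$ which are trees. By~\eqref{eq:split},
\begin{equation}\label{eq:x}
x_a=e_az+\sum_{b,c}m_{abc}\,x_bx_c\qquad(a\in S).
\end{equation}
Theorem~\ref{th:alg} therefore follows from the next lemma, a case of the
Jacobian criterion \cite[VIII.5]{La}.

\begin{lemma}\label{lem:jac}
Suppose that finitely many series $x_a\in z\QQ[[z]]$ satisfy $x_a=e_az+Q_a(x)$,
where $e_a\in\QQ$ and the $Q_a$ are polynomials over $\QQ$ with no terms of
degree less than two. Then all $x_a$ are algebraic over $\QQ(z)$.
\end{lemma}

\begin{proof}
Otherwise the field $K$ generated over $\QQ(z)$ by the $x_a$ has a nonempty
transcendence basis. Partial differentiation in one element of this basis
extends, in characteristic zero, to a nonzero $\QQ(z)$-linear derivation $D$ of
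$K$. Applying $D$ to the equations gives $(I-J)Dx=0$, where
$J_{ab}=(\partial Q_a/\partial x_b)(x)\in z\QQ[[z]]$. The determinant of $I-J$ has
constant term $1$. So $Dx=0$, and hence $D=0$, a contradiction.
\end{proof}

\subsection{Subexponential growth}\label{ss:subexp}

The \emph{dependence graph} has vertex set $S$, and arrows $a\to b$ and $a\to c$
whenever $m_{abc}>0$. Call a stump \emph{relevant} if it can be reached, by a
directed path of length zero or more, from a stump which is a tree. For a
strongly connected component $C$, call a stump \emph{lower} if it can be reached
from $C$ but is not in $C$. Reachability partially orders the components, so we
may use induction on them.

\begin{proof}[Proof of Theorem~\ref{th:rat}(i)]
Inequalities between series are meant coefficientwise. No $x_c$ is zero,
so~\eqref{eq:x} gives $x_a\ge z^sx_b$ for some $s\ge0$ whenever $b$ can be reached
from $a$. In particular, $x_b$ converges for $|z|<1$ if $b$ is relevant. Let $C$
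be a component of relevant stumps, and assume that $x_b$ is rational for all lower
$b$.

Suppose that $m_{abc}>0$ for some $a,b,c\in C$. Then $x_a\ge x_bx_c\ge z^sx_a^2$
for some $s\ge 0$, whence $x_a(\rho)\le\rho^{-s}$ for $0<\rho<1$. Letting
$\rho\to1$, we find that the coefficients of $x_a$ sum to at most $1$. So
$x_a=z^k$ with $k\ge1$, which contradicts $x_a\ge z^sx_a^2$.

Thus every product in the equations~\eqref{eq:x} with $a\in C$ has a lower factor.
These equations take the form $x_C=Ax_C+B$, where $x_C=(x_a)_{a\in C}$ and the
entries of $A$ and $B$ are rational series without constant term. Hence
$x_C=(I-A)^{-1}B$ is rational. By induction all relevant $x_a$ are rational, and
so is $G_\p$.
\end{proof}

\section{Symmetric operads}\label{s:sym}

In this section $\p$ is shuffle regular and has a finite Gr\"obner basis.

\subsection{The smallest label}\label{ss:weight}

Give a forest $F$ the weight $w(F)=\ell(F)\,z^{|F|}/|F|!$.

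\begin{lemma}\label{lem:weight}
If $F=h(L,R)$, $|L|=i$ and $|R|=j$, then
$$
\ell(F)=\binom{i+j-1}{j}\ell(L)\,\ell(R),
\qquad\text{that is,}\qquad w(F)'=w(L)'\,w(R).
$$
\end{lemma}

\begin{proof}
Let $R=(T_2,\dots,T_k)$. Unary vertices impose no condition on a labelling. So a
numbering of the leaves of $F$ is a shuffle labelling exactly when the conditions
at the vertices of $L$ and $R$ hold and $\min L<\min T_2<\dots<\min T_k$.
Equivalently, it induces shuffle labellings of $L$ and $R$, and the label $1$
lies in $L$. The $j$ labels of $R$ may thus be chosen freely among $2,\dots,i+j$,
which gives the first formula. Multiplying it by $z^{i+j-1}/(i+j-1)!$ gives the
second.
\end{proof}

\subsection{The differential equation}\label{ss:main}

Put $y_a=\sum_{F\in\N_a}w(F)\in z\QQ[[z]]$. By~\eqref{eq:dim}, $E_\p$ is the sum
of the $y_a$ over the stumps $a$ which are trees. A tree with one leaf has weight
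$z$, so~\eqref{eq:split} and Lemma~\ref{lem:weight} give
\begin{equation}\label{eq:y}
y_a'=e_a+\sum_{b,c}m_{abc}\,y_b'\,y_c\qquad(a\in S).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Write~\eqref{eq:y} as $(I-M)y'=e$, where $M_{ab}=\sum_cm_{abc}y_c$. The entries of
$M$ have no constant term, so $\det(I-M)$ has constant term $1$ and is nonzero.
By Cramer's rule, every $y_a'$ belongs to the field $K=\QQ(y_a:a\in S)$. Hence $K$
is closed under $d/dz$, and it contains $E_\p,E_\p',\dots,E_\p^{(N)}$. These $N+1$
elements of a field generated by $N$ elements are algebraically dependent
over~$\QQ$.
\end{proof}

\begin{example}
Take the monomial shuffle operad with one ternary generator $\mu$ and
$\Phi=\{\mu(\mu(-,-,-),-,-)\}$, and write $E=E_\p$. Here $r=3$ and $d=1$. The
stumps are the trivial tree, $\mu$, and the four pairs of these. Let $q$ be the
sum of the $y_a$ over the pairs. The empty head gives $q'=E'E$. For the head $\mu$
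the tree $L$ must be trivial, so $y_\mu'=q$. Since $E=z+y_\mu$, we get
$E'=1+E^2/2$, and $E=\sqrt2\tan(z/\sqrt2)$.
\end{example}

\begin{remark}
Suppose that $\Phi$ is closed under reordering the subtrees at any vertex. This is
the \emph{symmetric regular} case of~\cite[\S3.3]{KP}, in which $E_\p$ is even
algebraic. To see this, regard shuffle monomials as non-planar trees with numbered
leaves, and let $v_A$ be the exponential series of the normal ones with
non-planar stump $A$. Such a tree with at least two leaves consists of a head $h$
with $k\ge2$ leaves and an unordered set of $k$ normal trees. As in
Lemma~\ref{lem:split}, its normality and its stump depend only on $h$ and the
stumps of these trees. The set can be ordered in $k!$ ways, so
$$
v_A=e_Az+\sum\frac1{k!}\,v_{B_1}\cdots v_{B_k},
$$
where the sum is over the tuples $(h,B_1,\dots,B_k)$ giving a normal tree with
stump $A$. Now apply Lemma~\ref{lem:jac}.
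\end{remark}

\subsection{Subfactorial growth}\label{ss:subfact}

Let $\E\subset\QQ[[z]]$ consist of the series which, together with all their
derivatives, span a finite-dimensional space. It is closed under differentiation,
and it is a $\QQ$-algebra by the Leibniz rule. Differentiation of
$\sum f(n)z^n/n!$ shifts the sequence $f$. So this series lies in $\E$ exactly
when $f$ satisfies a linear recurrence with constant coefficients, that is, when
$\sum f(n)z^n$ is rational.

\begin{proof}[Proof of Theorem~\ref{th:rat}(ii)]
We use the dependence graph of Subsection~\ref{ss:subexp} and show that
$y_a\in\E$ for all relevant $a$; then $E_\p\in\E$, as required. Write
$y_a=\sum f_a(n)z^n/n!$. The $f_a$ are nonzero sequences of nonnegative integers,
and by~\eqref{eq:y}
\begin{equation}\label{eq:ineq}
f_a(i+j)\ge\binom{i+j-1}{j}f_b(i)f_c(j)\qquad\text{if }m_{abc}>0.
\end{equation}
So, if $b$ can be reached from $a$, there is $s\ge0$ such that
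$f_a(n+s)\ge f_b(n)$ for all $n$. In particular, the growth assumption holds for
all relevant $f_b$. Let $C$ be a component of relevant stumps, and assume that
$y_b\in\E$ for all lower $b$.

Let $a\in C$ and $m_{abc}>0$. We claim that $b\notin C$, and that $y_b$ is a
constant multiple of $z$ if $c\in C$. If $b\in C$, choose $j\ge1$ with $f_c(j)>0$;
then~\eqref{eq:ineq} gives $f_a(n+j)\ge nf_b(n)$. If $c\in C$ and $f_b(i)>0$ for
some $i\ge2$, it gives $f_a(n+i)\ge nf_c(n)$. In either case, following a path
back to $a$, we obtain $p\ge1$ such that $f_a(n+p)\ge nf_a(n)$ for all $n\ge1$.
Choose $n_0$ with $f_a(n_0)>0$. Then $f_a(n_0+kp)\ge k!$ for all $k$, which
contradicts the growth assumption for $\varepsilon<1/p$. The claim follows.

Consequently, for $a\in C$ the equations~\eqref{eq:y} take the form
$$
y_a'=\sum_{c\in C}\lambda_{ac}\,y_c+g_a,\qquad \lambda_{ac}\in\QQ,\quad g_a\in\E.
$$
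The series $y_a$ and $g_a$ ($a\in C$) and all derivatives of the $g_a$ span a
finite-dimensional space closed under $d/dz$. Hence $y_a\in\E$ for $a\in C$, which
completes the induction.
\end{proof}

\section{Remarks}\label{s:rem}

\subsection{Additional gradings}

Suppose that the generators have integer degrees and the relations are
homogeneous, as in~\cite[Remark~0.1.6]{KP}. Count each forest and each head with
the extra factor $t^{\deg}$. Then $e_a$ and $m_{abc}$ become Laurent polynomials
in $t$ with nonnegative coefficients, and the systems~\eqref{eq:x}
and~\eqref{eq:y} keep their form. All proofs apply with $\QQ(t)$ in place of
$\QQ$. The growth estimates are made at $t=1$, since they serve only to show that
certain coefficients vanish.

The two-variable series are also defined, in $\QQ((t))[[z]]$, when $\p(1)$ is
infinite-dimensional and the unary generators have positive degrees.
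Theorems~\ref{th:alg} and~\ref{th:main} still hold over $\QQ(t)$, because $e_a$ and
$m_{abc}$ are still rational in $t$. Indeed, let $W_{ab}=\sum t^{\deg\nu}$, summed
over the unary generators $\nu$ for which $\nu(b)$ is a tree in $\N_a$. The
argument of Lemma~\ref{lem:split} applies to $\nu(T)$ as well. So the vectors
$(e_a)_a$ and $(m_{abc})_a$ are obtained by applying $\sum_kW^k=(I-W)^{-1}$ to the
contributions of the trivial tree and of the finitely many heads without unary
vertices.

\subsection{PBW operads}

Differentiation at the smallest label also handles some operads which are not
shuffle regular. The next statement is Conjecture~4.2.1 of~\cite{KP}; we have not
found a proof of it in the literature. Ours uses the decomposition along the left
branch (see, e.g., \cite{Do}) and the standard inclusion--exclusion over
increasing runs (see~\cite{Zh} for Gessel's run theorem and its matrix form).

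\begin{theorem}
If a symmetric operad $\p$ generated by binary operations has a quadratic
Gr\"obner basis, then $E_\p$ is differential algebraic.
\end{theorem}

\begin{proof}
Call a shuffle monomial \emph{reduced} if no leading monomial divides it. Let
$y_\beta$ be the exponential series of the reduced monomials with root
$\beta\in\Upsilon$, so that $E_\p=z+\sum y_\beta$. We denote leaves by their
labels. A monomial is \emph{$\alpha$-admissible} if it is a leaf, or if it is
reduced and has a root $\beta$ for which $\alpha(1,\beta(2,3))$ is reduced. The
series $u_\alpha$ of such monomials is $z$ plus a sum of some of the $y_\beta$.
Put $A_{\alpha\beta}=1$ if $\beta(\alpha(1,2),3)$ is reduced, put
$B_{\alpha\beta}=1$ if $\beta(\alpha(1,3),2)$ is reduced, and let the other
entries of the matrices $A$ and $B$ be zero.

A shuffle monomial of arity $n\ge2$ is uniquely written as
$\alpha_k(\dots\alpha_2(\alpha_1(1,T_1),T_2)\dots,T_k)$, where $T_1,\dots,T_k$ is
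an arbitrary sequence of shuffle monomials on sets which partition
$\{2,\dots,n\}$. Let $\delta_i=1$ if $\min T_i<\min T_{i+1}$, and $\delta_i=0$
otherwise. Quadratic divisors correspond to internal edges. So the monomial is
reduced exactly when each $T_i$ is $\alpha_i$-admissible and the product
\begin{equation}\label{eq:prod}
\prod_{i<k}\bigl(B+\delta_i(A-B)\bigr)_{\alpha_i\alpha_{i+1}},
\end{equation}
which is $0$ or $1$, equals $1$.

Let $X_{\alpha\beta}\in z\QQ[[z]]$ be the exponential series of the sequences
$(\alpha_1,T_1),\dots,(\alpha_k,T_k)$ with $k\ge1$, $\alpha_1=\alpha$,
$\alpha_k=\beta$, each $T_i$ being $\alpha_i$-admissible, and
$\min T_1<\dots<\min T_k$. Such a sequence is counted with the weight
$\prod_{i<k}(A-B)_{\alpha_i\alpha_{i+1}}$. Its smallest label lies in $T_1$, so, as
in Lemma~\ref{lem:weight},
$$
X'=U'\bigl(I+(A-B)X\bigr),\qquad U=\operatorname{diag}(u_\alpha).
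$$
Now expand~\eqref{eq:prod}, and in each term cut the sequence wherever the summand
$B$ was chosen. The minima must increase within each piece, and there is no
condition on the labels of different pieces. Removing the leaf $1$ corresponds to
differentiation, so
$$
y_\beta'=\sum_\alpha(X+XBX+XBXBX+\cdots)_{\alpha\beta}
=\sum_\alpha\bigl(X(I-BX)^{-1}\bigr)_{\alpha\beta}.
$$
Thus the field $K$ generated over $\QQ$ by the entries of $X$ contains all
$y_\beta'$. It therefore contains $E_\p'$ and the entries of $U'$ and $X'$. So $K$
is closed under $d/dz$ and has finite transcendence degree, and the derivatives
of $E_\p$ are algebraically dependent.
\end{proof}

\end{document}
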